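# Log-concavity of reduced Kronecker coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gui conjectured that the stable tensor product of the representations of the symmetric groups attached to two partitions embeds in the tensor square of the one attached to their mean. We disprove this. Using the Frobenius contraction of characters, we then show that the statement becomes true after tensoring with a power of the permutation representation whose exponent depends only on the number of rows.

## Introduction

Let $\mathfrak S_N$ be the symmetric group, $P=\mathbb C^N$ its permutation representation, and $S^\alpha$ the simple module attached to a partition $\alpha$ of $N$. The Kronecker coefficient $g(\alpha,\beta,\nu)$ is the multiplicity of $S^\nu$ in $S^\alpha\otimes S^\beta$. For any partition $\lambda$ put $\lambda[N]=(N-|\lambda|,\lambda_1,\lambda_2,\dots)$. By Murnaghan's theorem, $g(\lambda[N],\mu[N],\nu[N])$ is constant for large $N$, and its value is the reduced Kronecker coefficient $\bar g(\lambda,\mu,\nu)$. Gui [Gui, Conj. 5.1] conjectured that
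$$
\bar g(\lambda,\mu,\nu)\le \bar g(\sigma,\sigma,\nu)\qquad\text{whenever }\lambda+\mu=2\sigma. \tag{$*$}
$$
For $|\nu|=|\lambda|+|\mu|$ both sides are Littlewood–Richardson coefficients. In that case $(*)$ is the inequality conjectured by Okounkov [Ok], proved by Lam, Postnikov and Pylyavskyy [LPP], and recently extended by Speyer [Sp] and by Le and Nguyen [LN]. Some other cases are proved in [Gui], and $(*)$ is still recorded as a conjecture in [CCPS].

We show that $(*)$ is false:
$$
\bar g\big((5,5,1,1),(3,3,3,3),(1^{16})\big)=1,\qquad \bar g\big((4,4,2,2),(4,4,2,2),(1^{16})\big)=0 .
$$
To measure the failure, let $D(n)$ be the least $D\ge0$ such that
$$
S^{\lambda[N]}\otimes S^{\mu[N]}\hookrightarrow S^{\sigma[N]}\otimes S^{\sigma[N]}\otimes P^{\otimes D}
$$
for all partitions $\lambda,\mu,\sigma$ with at most $n$ rows and $\lambda+\mu=2\sigma$, and all large $N$. The conjecture says that $D(n)=0$. As the partitions have arbitrary size, it is not evident that $D(n)$ is even finite. We prove that
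$$
2\lfloor n/4\rfloor^2\le D(n)\le (n+1)^4 .
$$
The upper bound comes from an embedding valid for every $N$, so it also applies to ordinary Kronecker coefficients. We do not determine the exact order of $D(n)$.

The counterexamples are elementary. They rest on Dvir's description [Dv] of the longest constituents of a Kronecker product, which Pak and Panova [PP] used to refute saturation for $\bar g$. The failure of the analogue of $(*)$ for ordinary coefficients is already noted in [Gui], and our passage to reduced coefficients, by adding a column, is a special case of the construction of Ikenmeyer and Panova [IP]. The upper bound uses the contraction of Littelmann [Li], realized on $G$-modules by Gros and Kaneda [GK1], [GK2]. We need only its effect on characters at the prime $2$, and we reprove what we use.

Section 1 collects the facts on contraction, and Section 2 constructs the counterexamples. Section 3 proves the corrected inequality. The last section gives a better bound on constituents for partitions of moderate size, and an analogue for semisimple groups.

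## 1° Contraction of characters

All representations are finite-dimensional and complex. In this section $G$ is either a product of general linear groups or a simply connected semisimple group. Let $\Lambda$ be its weight lattice and $\mathcal W$ its Weyl group. Fix $\rho\in\Lambda$ taking the value $1$ on every simple coroot. On a factor $\mathrm{GL}_m$ we take $\rho=(m-1,\dots,1,0)$.

**(1.1)** For $\xi\in\Lambda$ put $A_\xi=\sum_{w\in\mathcal W}\operatorname{sgn}(w)e^{w\xi}$. The irreducible characters are the $\chi_\xi=A_{\xi+\rho}/A_\rho$ with $\xi$ dominant. For $f\in\mathbb Z[\Lambda]^{\mathcal W}$, the multiplicity $[f:\chi_\xi]$ is the coefficient of $e^{\xi+\rho}$ in $fA_\rho$. We write $f\le f'$ if $f'-f$ is the character of a representation.

Define additive endomorphisms $\psi$ and $\phi$ of $\mathbb Z[\Lambda]$ by
$$
\psi(e^\xi)=e^{2\xi},\qquad 
\phi(e^\xi)=\begin{cases}e^{\xi/2}&\text{if }\xi\in2\Lambda,\\0&\text{otherwise.}\end{cases}
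$$
They describe the Frobenius twist and the Frobenius contraction in characteristic $2$ [GK1]. Both commute with $\mathcal W$, and
$$
\phi(\psi(f)f')=f\,\phi(f'). \tag{1}
$$

**(1.2) Lemma** (cf. [Li], [GK2]). *For $f\in\mathbb Z[\Lambda]^{\mathcal W}$ and dominant $\xi$,*
$$
[\phi(f):\chi_\xi]=[f\chi_\rho:\chi_{2\xi+\rho}].
$$
*In particular, if $f\ge0$, then $\phi(f)\ge0$ and $[f:\chi_{2\xi}]\le[\phi(f):\chi_\xi]$.*

*Proof.* We have $\psi(A_\rho)=A_{2\rho}=\chi_\rho A_\rho$. Hence $\phi(f)A_\rho=\phi(f\chi_\rho A_\rho)$ by (1). Comparing the coefficients of $e^{\xi+\rho}$ gives the formula. The last inequality follows because $\chi_{2\xi+\rho}$ occurs in $\chi_{2\xi}\chi_\rho$. ∎

**(1.3)** Now take $G=\mathrm{GL}(U)\times\mathrm{GL}(V)\times\mathrm{GL}(W)$, and put $E=U\otimes V\otimes W$ and $d=\dim E$.

**Proposition.** *For every $N$,*
$$
\phi\big(\operatorname{ch}\operatorname{Sym}^{2N}E\big)\le\sum_{j=0}^{N}\binom d{2j}\operatorname{ch}\big(\operatorname{Sym}^{N-j}E\otimes E^{\otimes j}\big).
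$$

*Proof.* Choose a basis of weight vectors of $E$. Every monomial in this basis is uniquely the product of a square and a squarefree monomial. Therefore
$$
\operatorname{ch}\operatorname{Sym}^{2N}E=\sum_{j=0}^N\psi\big(\operatorname{ch}\operatorname{Sym}^{N-j}E\big)\operatorname{ch}\textstyle\bigwedge^{2j}E .
$$
Put $r_j=\phi(\operatorname{ch}\bigwedge^{2j}E)$. By (1),
$$
\phi\big(\operatorname{ch}\operatorname{Sym}^{2N}E\big)=\sum_{j=0}^N r_j\operatorname{ch}\operatorname{Sym}^{N-j}E .
$$
By (1.2), $r_j$ is the character of a representation. This representation has dimension at most $\binom d{2j}$, hence at most that many simple summands. It is polynomial of degree $j$ in each of the three factors of $G$. So each simple summand occurs in $U^{\otimes j}\otimes V^{\otimes j}\otimes W^{\otimes j}=E^{\otimes j}$. Thus $r_j\le\binom d{2j}\operatorname{ch}E^{\otimes j}$, and the assertion follows. ∎

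## 2° Counterexamples

We identify a partition $\alpha$ with its diagram. We write $\alpha'$ for its transpose and $\ell(\alpha)$ for its number of rows.

**(2.1) Lemma** (cf. [Dv]). *Let $\alpha,\beta$ be partitions of $N$. The largest value of $\ell(\nu)$ with $g(\alpha,\beta,\nu)\ne0$ is $|\alpha\cap\beta'|$.*

*Proof.* Let $j\le N$ and let $\kappa$ be a partition of $j$. By the branching rule, $S^\kappa$ occurs in $S^\nu|_{\mathfrak S_j}$ if and only if $\kappa\subseteq\nu$. In particular, $\ell(\nu)\ge j$ if and only if this restriction contains the sign representation.

A product $S^\kappa\otimes S^\tau$ contains the sign representation once if $\tau=\kappa'$, and not at all otherwise. Hence $S^\alpha\otimes S^\beta$ has a constituent with at least $j$ rows exactly when some partition of $j$ is contained in both $\alpha$ and $\beta'$. ∎

**(2.2)** Let $\pi$ be a partition contained in the $n\times n$ square, such that $\pi\ne\pi'$ and $\pi_i\equiv\pi'_i \pmod 2$ for all $i$. Put $\theta=(\pi+\pi')/2$ and
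$$
\lambda=\pi+(1^n),\qquad \mu=\pi'+(1^n),\qquad\sigma=\theta+(1^n),
$$
so that $\lambda+\mu=2\sigma$. Put also
$$
m=|\pi|+2n,\qquad e=|\theta|-|\theta\cap\theta'| .
$$

**Theorem.** *We have $e>0$ and $\bar g(\lambda,\mu,(1^m))=1$, whereas $\bar g(\sigma,\sigma,\nu)=0$ for every $\nu$ with $\ell(\nu)>m-e$. In particular, $(*)$ fails for $\nu=(1^m)$.*

*Proof.* Every partition $\tau$ satisfies $\sum_i(\tau'_i)^2=\sum_i(2i-1)\tau_i$, and the right side is linear in $\tau$. Hence
$$
\sum_i(\theta'_i)^2=\frac12\sum_i\big((\pi'_i)^2+\pi_i^2\big)=\sum_i\theta_i^2+\frac14\sum_i(\pi_i-\pi_i')^2>\sum_i\theta_i^2 .
$$
So $\theta\neq\theta'$, that is, $e>0$.

Take $N\ge m+2$. For $\tau\in\{\pi,\pi',\theta\}$ write $\hat\tau=(\tau+(1^n))[N]$. This diagram has a first row of length greater than $n+1$ and a first column of length $n+1$. Deleting that row and that column leaves $\tau$. For two such partitions $\tau,\omega$ we therefore have
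$$
|\hat\tau\cap(\hat\omega)'|=2n+1+|\tau\cap\omega'| .
$$
Taking $\tau=\omega=\theta$ gives $m+1-e$. The vanishing statement now follows from (2.1).

Put $\alpha=\lambda[N]$, $\beta=\mu[N]$ and $j=m+1$. Taking $\tau=\pi$ and $\omega=\pi'$ gives $|\alpha\cap\beta'|=j$. Let $I$ be the module induced from $\operatorname{sgn}\boxtimes\mathbf 1$ on $\mathfrak S_j\times\mathfrak S_{N-j}$. By Frobenius reciprocity,
$$
\dim\operatorname{Hom}_{\mathfrak S_N}(I,S^\alpha\otimes S^\beta)=\sum_{\kappa\vdash j}\dim\operatorname{Hom}_{\mathfrak S_{N-j}}(S^{\alpha/\kappa},S^{\beta/\kappa'}).
$$
Only $\kappa=\alpha\cap\beta'=(n+1,\lambda_1,\dots,\lambda_n)$ contributes. Its transpose is $(n+1,\mu_1,\dots,\mu_n)$. So both skew shapes are single rows, and the sum is $1$.

By Pieri's rule, $I=S^{(N-m,1^m)}\oplus S^{(N-m-1,1^{m+1})}$. The second summand has $j+1$ rows, so by (2.1) it does not occur in $S^\alpha\otimes S^\beta$. The first therefore occurs exactly once. ∎

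**(2.3)** *Examples.* (i) The choice $\pi=(4,4)$, $n=4$ gives the example of the introduction.

(ii) Let $t\ge1$, and let $\pi$ be the rectangle with $2t$ rows of length $4t$. With exponents denoting repeated parts,
$$
\theta=\big((3t)^{2t},t^{2t}\big),\qquad \theta'=\big((4t)^t,(2t)^{2t}\big),\qquad\theta\cap\theta'=\big((3t)^t,(2t)^t,t^t\big).
$$
Thus $|\pi|=8t^2$ and $e=2t^2$.

**(2.4) Corollary.** *For every $n$, $D(n)\ge2\lfloor n/4\rfloor^2$.*

*Proof.* The module $S^\nu\otimes P$ is obtained by restricting $S^\nu$ to $\mathfrak S_{N-1}$ and inducing back. So its constituents have at most $\ell(\nu)+1$ rows. In the situation of (2.2), an embedding of $S^{\lambda[N]}\otimes S^{\mu[N]}$ in $S^{\sigma[N]}\otimes S^{\sigma[N]}\otimes P^{\otimes D}$ therefore forces $D\ge e$. For $n\ge4$, apply (2.3)(ii) with $t=\lfloor n/4\rfloor$. For $n<4$ there is nothing to prove. ∎

## 3° The corrected inequality

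The argument has two steps. Multiplication of highest weight vectors takes us from a triple $(\alpha,\beta,\nu)$ to $(\alpha+\beta,\alpha+\beta,2\nu)$. Contraction then halves the latter at a cost independent of its size.

**(3.1)** Keep the notation of (1.3), with $U,V,W$ of dimensions $a,b,c$. Let $\alpha,\beta,\nu$ be partitions of $N$ with at most $a,b,c$ rows respectively, and let $\chi_{\alpha,\beta,\nu}$ be the corresponding irreducible character of $G$. By Schur–Weyl duality, its multiplicity space in $E^{\otimes N}$ is the $\mathfrak S_N$-module $S^\alpha\otimes S^\beta\otimes S^\nu$.

For $0\le j\le N$ let $M_j=\operatorname{Ind}_{\mathfrak S_{N-j}}^{\mathfrak S_N}\mathbf 1$. This is the permutation module on $j$-tuples of distinct indices, so $M_j\subseteq P^{\otimes j}$. Taking $\mathfrak S_{N-j}$-invariants in $E^{\otimes N}$ gives
$$
\big[\operatorname{ch}(\operatorname{Sym}^{N-j}E\otimes E^{\otimes j}):\chi_{\alpha,\beta,\nu}\big]
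=\dim(S^\alpha\otimes S^\beta\otimes S^\nu)^{\mathfrak S_{N-j}}
=[S^\alpha\otimes S^\beta\otimes M_j:S^\nu]. \tag{2}
$$
For $j=0$ this identifies $g(\alpha,\beta,\nu)$ with the dimension of the space of highest weight vectors of weight $(\alpha,\beta,\nu)$ in $\operatorname{Sym}E$.

**Lemma** (cf. [CHM], [Ma]). *For all partitions $\alpha,\beta,\nu$ of $N$,*
$$
g(\alpha,\beta,\nu)\le g(\alpha+\beta,\alpha+\beta,2\nu).
$$

*Proof.* Take $a=b=c=N$, and assume that the left side is nonzero. Since $g(\beta,\alpha,\nu)=g(\alpha,\beta,\nu)$, there is a nonzero highest weight vector of weight $(\beta,\alpha,\nu)$ in the integral domain $\operatorname{Sym}E$. Multiplication by it is injective. It sends highest weight vectors of weight $(\alpha,\beta,\nu)$ to highest weight vectors of weight $(\alpha+\beta,\alpha+\beta,2\nu)$. ∎

**(3.2) Proposition.** *Let $N\ge3$, and let $\alpha,\beta,\nu$ be partitions of $N$ with at most $a,b,c$ rows respectively. Then*
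$$
g(2\alpha,2\beta,2\nu)\le[S^\alpha\otimes S^\beta\otimes P^{\otimes abc}:S^\nu].
$$

*Proof.* Put $d=abc$. Applying (1.2), (1.3) and (2) in turn, we obtain
$$
\begin{aligned}
g(2\alpha,2\beta,2\nu)&=[\operatorname{ch}\operatorname{Sym}^{2N}E:\chi_{2\alpha,2\beta,2\nu}]\\
&\le[\phi(\operatorname{ch}\operatorname{Sym}^{2N}E):\chi_{\alpha,\beta,\nu}]\\
&\le\sum_{j=0}^N\binom d{2j}\,[S^\alpha\otimes S^\beta\otimes M_j:S^\nu].
\end{aligned}
$$
It remains to embed $\bigoplus_jM_j^{\oplus\binom d{2j}}$ in $P^{\otimes d}$.

Write $P=\mathbf 1\oplus H$ with $H=S^{(N-1,1)}$. Since $N\ge3$, the restriction of $H$ to $\mathfrak S_{N-1}$ is $\mathbf 1\oplus S^{(N-2,1)}$. Inducing back shows that $H\otimes P$ contains $P\oplus H$. As $H\otimes P=H\oplus H^{\otimes2}$, we get $P\hookrightarrow H^{\otimes2}$. Hence $M_j\hookrightarrow P^{\otimes j}\hookrightarrow H^{\otimes 2j}$. The decomposition
$$
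P^{\otimes d}=\bigoplus_{l=0}^d(H^{\otimes l})^{\oplus\binom dl}
$$
now gives the required embedding. ∎

**(3.3) Theorem.** *Let $\alpha,\beta,\gamma$ be partitions of $N\ge1$ with at most $n$ rows, such that $\alpha+\beta=2\gamma$. Then there is an embedding of $\mathfrak S_N$-modules*
$$
S^\alpha\otimes S^\beta\hookrightarrow S^\gamma\otimes S^\gamma\otimes P^{\otimes n^4}.
$$
*More precisely, for every partition $\nu$ of $N$,*
$$
g(\alpha,\beta,\nu)\le[S^\gamma\otimes S^\gamma\otimes P^{\otimes n^2\ell(\nu)}:S^\nu].
$$

*Proof.* Since $P$ contains the trivial module, each tensor power of $P$ embeds in the next. If $N\le2$, the hypothesis forces $\alpha=\beta=\gamma$, and both assertions follow.

Let $N\ge3$. By (3.1) we have $g(\alpha,\beta,\nu)\le g(2\gamma,2\gamma,2\nu)$. Applying (3.2) with $a=b=n$ and $c=\ell(\nu)$ gives the second assertion.

The diagram $\alpha\cap\beta'$ lies in the $n\times n$ square. By (2.1), $g(\alpha,\beta,\nu)\neq0$ therefore implies $\ell(\nu)\le n^2$. The first assertion follows by complete reducibility. ∎

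**(3.4) Corollary.** *For every $n$, $D(n)\le(n+1)^4$.*

*Proof.* If $\lambda+\mu=2\sigma$, then $\lambda[N]+\mu[N]=2\sigma[N]$. These partitions have at most $n+1$ rows, so (3.3) applies. ∎

## 4° Complements

**(4.1)** If we ask only which constituents occur, the exponent in (3.3) can be lowered when $N<n^6$. We use the following theorem of [Kl] and [CHM]. If $g(\alpha,\beta,\nu)\ne0$ and $\ell(\alpha),\ell(\beta)\le n$, there is a Hermitian operator on $\mathbb C^n\otimes\mathbb C^n$ with spectrum $\nu$ whose partial traces have spectra $\alpha$ and $\beta$, all padded with zeros. The second moment estimate below is modelled on that of O'Donnell and Wright [OW].

**Proposition.** *Under the hypotheses of (3.3), every simple constituent of $S^\alpha\otimes S^\beta$ occurs in $S^\gamma\otimes S^\gamma\otimes P^{\otimes\lfloor n\sqrt N\rfloor}$.*

*Proof.* Let $g(\alpha,\beta,\nu)\ne0$. Then $g(2\gamma,2\gamma,2\nu)\ne0$ by (3.1). Put $U=V=\mathbb C^n$. The quoted theorem gives, after division by $2$, a Hermitian operator $R$ on $U\otimes V$ with spectrum $\nu$, both of whose partial traces have spectrum $\gamma$. Let $Z$ be the partial trace acting on $U$.

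Choose an orthonormal eigenbasis of $R$, ordered by decreasing eigenvalues. Let $v$ be a unit highest weight vector, relative to this basis, in the Schur module $\mathbb S_\nu(U\otimes V)$ with its unitary structure. For $i>j$ the matrix units $E_{ij}$ send $v$ to vectors of squared norm $\nu_j-\nu_i$, orthogonal to $v$ and to one another. So for a Hermitian operator $X$ on $U\otimes V$, acting through the Lie algebra, we have $\langle v,Xv\rangle=\operatorname{tr}RX$ and
$$
\|Xv\|^2=(\operatorname{tr}RX)^2+\sum_{i>j}(\nu_j-\nu_i)|X_{ij}|^2\le(\operatorname{tr}RX)^2+\operatorname{tr}RX^2 .
$$

Let $(X_k)$ be an orthonormal basis of the Hermitian operators on $U$ for the trace form. Then $\sum_kX_k^2=n\cdot\mathrm{id}_U$. Summing the preceding inequality over the $X_k\otimes1$ gives
$$
\sum_k\|(X_k\otimes1)v\|^2\le\|\gamma\|^2+nN, \tag{3}
$$
where $\|\gamma\|$ is the Euclidean norm.

Let $p_{\xi\eta}$ be the squared norm of the component of $v$ of type $\mathbb S_\xi U\otimes\mathbb S_\eta V$. These numbers sum to $1$, and $p_{\xi\eta}\ne0$ implies $g(\xi,\eta,\nu)\ne0$. The Casimir operator of $\mathfrak{gl}(U)$ acts on $\mathbb S_\xi U$ by the scalar $\sum_i\xi_i(\xi_i+n+1-2i)\ge\|\xi\|^2$. Hence (3) yields
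$$
\sum p_{\xi\eta}\|\xi\|^2\le\|\gamma\|^2+nN .
$$
The largest eigenvalue of $Z$ on $\mathbb S_\xi U$ is $\langle\xi,\gamma\rangle$, so
$$
\|\gamma\|^2=\langle v,(Z\otimes 1)v\rangle\le\sum p_{\xi\eta}\langle\xi,\gamma\rangle .
$$
Together these give $\sum p_{\xi\eta}\|\xi-\gamma\|^2\le nN$. The same bound holds for $\eta$.

Put $j(\xi)=\frac12\sum_i|\xi_i-\gamma_i|=N-|\xi\cap\gamma|$. By the Cauchy–Schwarz inequality,
$$
\sum p_{\xi\eta}\big(j(\xi)+j(\eta)\big)\le n\sqrt N .
$$
So some pair satisfies both $g(\xi,\eta,\nu)\ne0$ and $j(\xi)+j(\eta)\le\lfloor n\sqrt N\rfloor$. The restrictions of $S^\xi$ and $S^\gamma$ to $\mathfrak S_{N-j(\xi)}$ both contain $S^{\xi\cap\gamma}$. Therefore $S^\xi$ embeds in $S^\gamma\otimes M_{j(\xi)}\subseteq S^\gamma\otimes P^{\otimes j(\xi)}$, and likewise for $\eta$. The assertion follows. ∎

*Remark.* When $n=o(\sqrt N)$, every constituent of $S^\alpha\otimes S^\beta$ thus differs by $o(N)$ boxes from a constituent of $S^\gamma\otimes S^\gamma$. This fails for $n$ of order $\sqrt N$. Indeed, take $\alpha=\pi$ and $\beta=\pi'$ as in (2.3)(ii), so that $n=\sqrt{2N}$. The sign representation occurs in $S^\pi\otimes S^{\pi'}$, while by (2.1) every constituent of $S^\theta\otimes S^\theta$ has at most $3N/4$ rows.

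**(4.2)** Finally, let $G$ be semisimple and simply connected, of any type, with simple modules $V(\lambda)$. By (1.2) there is a $G$-module $C$ with character $\phi(\chi_\rho^2)$.

**Proposition.** *If $\lambda,\mu,\sigma$ are dominant weights with $\lambda+\mu=2\sigma$, then*
$$
V(\lambda)\otimes V(\mu)\hookrightarrow V(\sigma)\otimes V(\sigma)\otimes C .
$$

*Proof.* Suppose that $V(\kappa)$ occurs in $V(\lambda)\otimes V(\mu)$. The algebra $\bigoplus_{\xi,\eta}V(\xi)\otimes V(\eta)$, with the Cartan product, is an integral domain. It contains a nonzero highest weight vector of weight $\kappa$ in $V(\mu)\otimes V(\lambda)$. It also contains a nonzero invariant in $V(\rho)\otimes V(\rho)$, since $V(\rho)$ is self-dual. Multiplying by both, as in (3.1), gives
$$
[\chi_\lambda\chi_\mu:\chi_\kappa]\le[\chi_{2\sigma+\rho}^2:\chi_{2\kappa}].
$$
Weyl's formula gives $\chi_{2\sigma+\rho}=\psi(\chi_\sigma)\chi_\rho$. By (1.2) and (1), the right side is therefore at most $[\chi_\sigma^2\,\phi(\chi_\rho^2):\chi_\kappa]$. ∎

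In type $A$ the factor $C$ can be omitted, by [LPP]. Our argument does not decide whether this is so in every type.

For the symmetric groups the additional factor is necessary, and its size remains to be found. The exponent in (3.3) arises as $\dim(U\otimes V\otimes W)$ with $\dim W=n^2$, whereas the examples of Section 2 require only an exponent of order $n^2$. Is $D(n)=O(n^2)$?
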